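\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ca}{$C^*$-al\-ge\-bra}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\prop}[1]{$(\mathrm{P}_{#1})$}
\newcommand{\andSep}{\quad\text{and}\quad}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\locdim}{locdim}
\DeclareMathOperator{\topdim}{topdim}

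\title{Computing the covering dimension of Cuntz semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46L85; Secondary 19B10, 54F45}

\begin{document}

\begin{abstract}
We show that the covering dimension of the Cuntz semigroup of a type~I \ca{} equals the topological dimension of the algebra, and that Cuntz semigroups of \ca{s} of stable rank one have dimension at most one.

For a simple \ca{} of stable rank one, the dimension is zero precisely when the algebra has real rank zero or is stably projectionless.
It follows from the proof that simple, nonelementary \ca{s} of stable rank one have almost divisible Cuntz semigroups.
In contrast, we exhibit a simple AH-algebra of stable rank two whose Cuntz semigroup is infinite-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz semigroup $\Cu(A)$ records how the positive elements over a \ca{}~$A$ compare with each other.
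It retains a large amount of topological information, as Toms' counterexample to the Elliott conjecture shows \cite{Tom08}.
To measure this information, Thiel and Vilalta \cite{TV22} defined a covering dimension for Cuntz semigroups.
Their main theorem states that
\[
\dim(\Cu(A))\leq\dim_{\mathrm{nuc}}(A),
\]
and that for subhomogeneous $A$ both sides equal the topological dimension $\topdim(A)$ of Brown and Pedersen \cite{BP09}.
They also proved that $\dim(\Cu(A))\leq 1$ if $A$ is $\mathcal{Z}$-stable.
They posed the problem of computing the dimension for simple \ca{s}, and asked which values other than zero and one occur.

Since then, Asadi-Vasfi, Thiel and Vilalta \cite{ATV23} have compared the dimension of $\Cu(A)$ with that of its soft part, Chan \cite{Cha26} has shown that it is at most one for graph \ca{s}, and Fan \cite{Fan26} has obtained the estimate
\[
\dim(\Cu(A))\leq\dim(\Cu(I))+\dim(\Cu(A/I))+1
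\]
for extensions.
For a type~I \ca{}, this estimate deteriorates with the length of a composition series.
Our first result shows that nothing is lost, even for transfinite series.
It extends the computation in \cite{TV22} from subhomogeneous algebras to all algebras of type~I.

\begin{thmIntro}[\ref{thm:TypeI}]
\label{thmA}
If $A$ is a type~$\mathrm{I}$ \ca{}, then $\dim(\Cu(A))=\topdim(A)$.
\end{thmIntro}

The second result needs neither nuclearity nor any form of comparison.
It applies to Villadsen algebras of the first type \cite{Vil98} and to the examples in \cite{Tom08}, for which the bound by the nuclear dimension is void.

\begin{thmIntro}[\ref{thm:SR1}]
\label{thmB}
If $A$ is a \ca{} of stable rank one, then $\dim(\Cu(A))\leq 1$.
If $A$ is also unital, then $\dim(\Cu(A))$ equals the real rank of $A$.
\end{thmIntro}

Both theorems come from one criterion, Proposition~\ref{prp:Criterion}, which bounds the dimension in terms of a relative version of the real rank.

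We then solve the problem of Thiel and Vilalta for simple \ca{s} of stable rank one.
The answer is the one found in \cite[Corollary~5.8]{TV22} for simple, $\mathcal{Z}$-stable algebras.

\begin{thmIntro}[\ref{thm:Divisible}, \ref{thm:Simple}]
\label{thmC}
Let $A$ be a simple \ca{} of stable rank one.
Then
\[
\dim(\Cu(A))=\begin{cases}
0, & \text{if $A$ has real rank zero or is stably projectionless,}\\
1, & \text{otherwise.}
\end{cases}
\]
If $A$ is nonelementary, then $\Cu(A)$ is almost divisible.
\end{thmIntro}

Almost divisibility was obtained by Thiel \cite{Thi20} under the additional assumption of strict comparison.
Without comparison, realization of ranks was proved in \cite{Thi20,APRT22}, tracial regularity results were obtained in \cite{Fu26,Vac26}, and Cano and Toms \cite{CT26} found a copy of the semigroup of rank functions inside the Cuntz semigroups of certain Villadsen algebras of the first type.

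Finally, we show that values other than zero and one do occur for simple algebras, and that Theorem~\ref{thmB} has no analogue in higher stable rank.
The example is a Villadsen algebra of the second type \cite{Vil99}.

\begin{thmIntro}[\ref{thm:Infinite}]
\label{thmD}
There is a separable, unital, simple AH-algebra $A$ with a unique tracial state such that $\sr(A)=2$ and $\dim(\Cu(A))=\infty$.
\end{thmIntro}

We do not decide whether a simple \ca{} can have a Cuntz semigroup of finite dimension greater than one; see Question~\ref{qst:Gap}.

\section{Preliminaries}

Ideals in \ca{s} are closed and two-sided, unless they are called left ideals.
We write $A^+$ for the algebra obtained by adjoining a unit to $A$.
For a self-adjoint element $c$, we write $c_+$ and $c_-$ for its positive and negative parts.

\begin{pgr}
\label{pgr:Cu}
For $a,b\in(A\otimes\KK)_+$, write $a\precsim b$ if $a$ is a limit of elements $s^*bs$.
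Antisymmetrizing this relation gives the ordered monoid $\Cu(A)$.
We denote the class of $a$ by $[a]$.
We have $x\ll[a]$ if and only if $x\leq[(a-\varepsilon)_+]$ for some $\varepsilon>0$, and $x$ is \emph{compact} if $x\ll x$.
We refer to \cite{APT18} for the general theory, including the axioms (O1)--(O6) that hold in $\Cu(A)$.
We use the following facts.
\begin{enumerate}[(a)]
\item
If $a\precsim b$ and $\varepsilon>0$, then $(a-\varepsilon)_+=s^*bs$ for some $s$ (R{\o}rdam's lemma, \cite[Proposition~2.4]{Ror92}).
\item
If $c$ is self-adjoint, $d$ is positive and $c\leq d$, then $c_+\precsim d$.
Indeed, $c_+^2\leq c_+^{1/2}dc_+^{1/2}$.
\item
If $x'\ll x\leq z$, then $x'+c\leq z\leq x+c$ for some $c$.
This is a case of (O5).
\item
The Cuntz semigroup of a hereditary sub-\ca{} of $A$ is an ideal in $\Cu(A)$.
It is all of $\Cu(A)$ if the subalgebra is full.
\end{enumerate}
\end{pgr}

\begin{pgr}
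\label{pgr:dim}
Let $S$ be a $\Cu$-semigroup and $n\in\NN$.
By \cite[Definition~3.1, Lemma~3.3]{TV22}, we have $\dim(S)\leq n$ if and only if for all $x'\ll x\ll y_1+\ldots+y_r$ there are $z_{j,k}\in S$, for $j=1,\ldots,r$ and $k=0,\ldots,n$, with
\[
z_{j,k}\leq y_j,\quad x'\leq\sum_{j,k}z_{j,k},\andSep \sum_j z_{j,k}\leq x \ \text{ for each } k.
\]
One obtains the same notion if $\ll$ is required in these three relations.
The dimension does not increase under passage to ideals and quotients, and the dimension of an inductive limit is at most the limit inferior of the dimensions; see \cite[Propositions~3.5, 3.9 and~3.10]{TV22}.
\end{pgr}

\begin{pgr}
\label{pgr:kernel}
Let $s_1,\ldots,s_m$ be elements of a unital \ca{} $B$.
The following are equivalent: the element $\sum_j s_j^*s_j$ is invertible; we have $\sum_j Bs_j=B$; no representation of $B$ has a nonzero vector that is annihilated by all $s_j$.
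We use this without further mention.

The algebra $B$ has \emph{real rank at most $n$} if the tuples $(b_0,\ldots,b_n)$ with $\sum_k b_k^2$ invertible are dense in $B_\sa^{n+1}$.
It has \emph{stable rank one} if its invertible elements are dense.
Stable rank one passes to stabilizations, hereditary subalgebras and unitizations.
It implies cancellation of projections, and real rank at most one; see \cite{Rie83,BP91} and \cite[Section~V.3]{Bla06}.
\end{pgr}

\begin{pgr}
\label{pgr:Graves}
We need Graves' open mapping theorem \cite{Gra50}:
if a continuously differentiable map between open subsets of real Banach spaces has surjective derivative at a point, then its restriction to some neighborhood of that point is an open map.
\end{pgr}

\section{A general position property}

In this section we reduce upper bounds for $\dim(\Cu(A))$ to a perturbation problem in $(A\otimes\KK)^+$; see Proposition~\ref{prp:Criterion}.
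The idea is to produce each of the $n+1$ colors by successively cutting along self-adjoint elements, and to put the cuts of different colors in general position.

\begin{dfn}
\label{dfn:P}
Let $n\in\NN$.
A unital \ca{} $B$ has \emph{property \prop{n}} if the following holds.
Let $p\in B_+$, $v_0,\ldots,v_n\in B$ and $b_0,\ldots,b_n\in B_\sa$.
For $\delta\in B_\sa^{n+1}$, set
\[
c_k(\delta):=v_k^*(b_k+\delta_k)v_k,\andSep S(\delta):=p+\sum_{k=0}^n c_k(\delta)^2.
\]
If $S(0)+v_k^*v_k$ is invertible for each $k$, then $S(\delta)$ is invertible for some arbitrarily small $\delta$.
\end{dfn}

For $p=0$ and $v_k=1$, this says that $B$ has real rank at most $n$.
Property \prop{n} implies \prop{n+1}, since $c_{n+1}(0)^2$ can be added to $p$.
Clearly, $\CC$ has \prop{0}.

\begin{prp}
\label{prp:Criterion}
Let $A$ be a \ca{} such that $B:=(A\otimes\KK)^+$ has \prop{n}.
Then $\dim(\Cu(A))\leq n$.
\end{prp}
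\begin{proof}
Let $x'\ll x\ll y_1+\ldots+y_r$.
Write $x=[a]$ and $y_j=[d_j]$ with $d_1,\ldots,d_r$ pairwise orthogonal.
Choose $\varepsilon>0$ such that $f:=(a-3\varepsilon)_+$ satisfies $x'\leq[f]$.
Choose positive contractions $g,h\in C^*(a)$ with $gf=f$ and $hg=g$, where $h$ is given by a function that vanishes on $[0,\varepsilon]$.
By \ref{pgr:Cu}(a), we have $h=s^*(d_1+\ldots+d_r)s$ for some $s$.
Setting $a_j:=s^*d_js$, we get
\[
h=a_1+\ldots+a_r,\andSep [a_j]\leq y_j.
\]

\textbf{Step~1:} \emph{We construct one color.}
Let $\Omega\subseteq B_\sa^r$ be the open set of tuples $(b_1,\ldots,b_r)$ with $\|b_j-(a_j-\tfrac{1}{2r})\|<\tfrac{1}{2r}$ for each $j$.
For such a tuple we have $b_j\leq a_j$, and $\sum_j b_j\geq h-\kappa$ for some $\kappa<1$.
Set $v_0:=g$, and define recursively
\[
c_j:=v_{j-1}^*b_jv_{j-1},\quad p_j:=(c_j)_+,\andSep v_j:=v_{j-1}(c_j)_-^{1/2}.
\]
These elements depend continuously on $b_1,\ldots,b_j$, and not on the other entries.

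We have $v_jp_j=0$.
Further, $v_ip_j=0$ implies $c_{i+1}p_j=0$, and hence $v_{i+1}p_j=0$ and $p_{i+1}p_j=0$.
Thus $p_1,\ldots,p_r$ are pairwise orthogonal.
They lie in $\overline{gBg}$, and $c_j\leq v_{j-1}^*a_jv_{j-1}$.
Using \ref{pgr:Cu}(b), we obtain
\begin{equation}
\label{eq:color}
[p_j]\leq y_j,\andSep [p_1]+\ldots+[p_r]\leq[g]\leq x.
\end{equation}

Note that $v_j^*b_jv_j=-(c_j)_-^2$.
This has two consequences.
First, in every representation of $B$ we have
\begin{equation}
\label{eq:kernel}
\ker c_j=\ker p_j\cap\ker v_j.
\end{equation}
Second, since $v_r\in v_jB$, we have $v_r^*b_jv_r\leq 0$ for each $j$.
Summing over $j$ and using $hv_r=v_r$, we get $(1-\kappa)v_r^*v_r\leq 0$.
Hence $v_r=0$.

\textbf{Step~2:} \emph{We put $n+1$ colors in general position.}
Write a point of $\Omega^{n+1}$ as $(b_{j,k})$, where $k=0,\ldots,n$, and let $c_{j,k},p_{j,k},v_{j,k}$ be the associated elements.
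For $J=(j_0,\ldots,j_n)\in\{0,\ldots,r\}^{n+1}$, let $U_J\subseteq\Omega^{n+1}$ be the open set on which
\[
(1-g)+\sum_{k=0}^n\big(p_{1,k}+\ldots+p_{j_k,k}+v_{j_k,k}^*v_{j_k,k}\big)
\]
is invertible.
We show by induction on $j_0+\ldots+j_n$ that $U_J$ is dense.

If some $j_k$ is zero, then the displayed element dominates $1-g+g^2\geq\tfrac34$, and so $U_J=\Omega^{n+1}$.
Otherwise, let $J_k$ be obtained from $J$ by lowering $j_k$ by one.
By induction, $\bigcap_k U_{J_k}$ is dense.
Take a point in this intersection, and set
\[
p:=(1-g)+\sum_{k=0}^n\sum_{j<j_k}p_{j,k},\quad
w_k:=v_{j_k-1,k},\andSep
\gamma_k:=w_k^*b_{j_k,k}w_k.
\]
By \eqref{eq:kernel}, membership in $U_{J_k}$ means that $p+w_k^*w_k+\sum_{l\neq k}\gamma_l^2$ is invertible, and membership in $U_J$ means that $p+\sum_l\gamma_l^2$ is invertible.
The elements $p,w_0,\ldots,w_n$ do not depend on the entries $b_{j_0,0},\ldots,b_{j_n,n}$.
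By \prop{n}, an arbitrarily small change of these entries moves the point into $U_J$.
This completes the induction.

Now choose a point in $U_{(r,\ldots,r)}$.
Since $v_{r,k}=0$, there is $\mu>0$ such that $(1-g)+\sum_{j,k}p_{j,k}\geq\mu$.
Multiplying by $f$ on both sides gives $\sum_{j,k}fp_{j,k}f\geq\mu f^2$.
Hence $x'\leq\sum_{j,k}[p_{j,k}]$.
Together with \eqref{eq:color}, this shows that the elements $z_{j,k}:=[p_{j,k}]$ satisfy the conditions in \ref{pgr:dim}.
\end{proof}

\section{Stable rank one}

To verify \prop{1}, we combine $p$, $c_0$ and $c_1$ into one element $T$.
The admissible perturbations of $c_0$ and $c_1$ do not reach all elements near $T$.
They do so, however, once we also allow operations that preserve the left ideal generated by $p$, $c_0$ and $c_1$, and multiplication by invertible elements on the right.

\begin{prp}
\label{prp:SR1P}
Every unital \ca{} $B$ of stable rank one has \prop{1}.
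\end{prp}
\begin{proof}
Use the notation of Definition~\ref{dfn:P}, and abbreviate $c_k:=c_k(0)$.
Set
\[
T:=c_0+i(c_1+p),\andSep L:=Bp+Bc_0+Bc_1.
\]
Note that $T^*\in L$.
Define a smooth map $\Theta\colon B_\sa^2\times B^4\to B$ of real Banach spaces by
\[
\Theta(\delta,z_0,z_1,z_2,z_3):=\big[(1+z_0)c_0(\delta)+(i+z_1)c_1(\delta)+(i+z_2)p\big](1+z_3).
\]
Then $\Theta(0)=T$, and the range of the derivative at $0$ is the real subspace
\[
R:=v_0^*B_\sa v_0+i\,v_1^*B_\sa v_1+L+TB.
\]
We show that $R=B$.

\textbf{Step~1:} \emph{We have $iB_\sa\subseteq R$.}
Suppose that a vector $\xi$ in some representation satisfies $v_1\xi=T^*\xi=0$.
Then $c_1\xi=0$, and so $(c_0-ip)\xi=0$.
Taking the imaginary part of the inner product with $\xi$ gives $p\xi=0$, and then $c_0\xi=0$.
Since $S(0)+v_1^*v_1$ is invertible, $\xi=0$.
It follows that $1=wv_1+yT^*$ for some $w,y\in B$.
For $a\in B_\sa$, we obtain
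\[
ia=(v_1^*w^*+Ty^*)\,ia\,(wv_1+yT^*)\in i\,v_1^*(w^*aw)v_1+TB+BT^*\subseteq R.
\]

\textbf{Step~2:} \emph{We have $B_\sa\subseteq R$.}
Since $S(0)+v_0^*v_0$ is invertible, we can write $1=uv_0+\ell$ with $u\in B$ and $\ell\in L$.
Let $a\in B_\sa$, and set $m:=\ell^*auv_0$.
Then
\[
a=(v_0^*u^*+\ell^*)auv_0+a\ell=v_0^*(u^*au)v_0+(m-m^*)+m^*+a\ell.
\]
The first summand belongs to $R$ by definition, and the second by Step~1.
The last two belong to $L$.

By \ref{pgr:Graves}, $\Theta$ maps every neighborhood of $0$ onto a neighborhood of $T$.
Since invertible elements are dense, $\Theta$ takes an invertible value at points arbitrarily close to $0$.
If $\|z_3\|<1$ at such a point, then the expression in square brackets is invertible.
It lies in $Bp+Bc_0(\delta)+Bc_1(\delta)$, and therefore $S(\delta)$ is invertible.
\end{proof}

\begin{thm}
\label{thm:SR1}
Let $A$ be a \ca{} of stable rank one.
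Then $\dim(\Cu(A))\leq 1$.
If $A$ is unital, then $\dim(\Cu(A))=\rr(A)$.
\end{thm}
\begin{proof}
Since $(A\otimes\KK)^+$ has stable rank one, the inequality follows from Propositions~\ref{prp:Criterion} and~\ref{prp:SR1P}.
We also have $\rr(A)\leq 1$.
By \cite[Theorem~5.7]{TV22}, a unital \ca{} of stable rank one has real rank zero if and only if its Cuntz semigroup is zero-dimensional.
\end{proof}

\section{Type I \texorpdfstring{$C^*$}{C*}-algebras}

In this section we show that \prop{n} is stable under extensions by type~I ideals of topological dimension at most $n$; see Proposition~\ref{prp:Extension}.
This gives Theorem~\ref{thmA}, and a common generalization of the upper bounds in Theorems~\ref{thmA} and~\ref{thmB}.

\begin{pgr}
\label{pgr:topdim}
For a locally compact, Hausdorff space $X$, let $\locdim(X)$ be the supremum of the covering dimensions of its compact subsets.
For a type~I \ca{}~$A$, the \emph{topological dimension} $\topdim(A)$ is the supremum of $\locdim(X)$ over the locally closed, Hausdorff subsets $X$ of the primitive ideal space.
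It does not increase under passage to ideals or quotients, and it is the supremum of the topological dimensions of the successive quotients in any composition series; see \cite[Section~2]{BP09} and \cite{Thi13}.

Every nonzero type~I \ca{} contains a nonzero commutative, hereditary subalgebra, and a nonzero ideal with continuous trace; see \cite[Sections~6.1 and~6.2]{Ped79}.

Let $I$ be an ideal with continuous trace in a unital \ca{} $B$, and let $X$ be its spectrum.
For $x\in X$, we let $\pi_x$ denote the corresponding irreducible representation, extended to $B$.
For $a\in I$, the operators $\pi_x(a)$ are compact, and $x\mapsto\|\pi_x(a)\|$ belongs to $C_0(X)$.
For compact $Y\subseteq X$, we set $\pi_Y:=\bigoplus_{x\in Y}\pi_x$.
\end{pgr}

\begin{lma}
\label{lma:Local}
Let $B$, $I$ and $X$ be as above, with $\locdim(X)\leq n$.
Let $p$, $v_k$ and $b_k$ be as in Definition~\ref{dfn:P}, with $S(0)+v_k^*v_k$ invertible for each $k$.
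Assume that $S(0)$ is invertible modulo $I$, and let $x_0\in X$ be such that $\pi_{x_0}(S(0))$ is not invertible.

Then there are a compact neighborhood $Y$ of $x_0$ and an open neighborhood $W$ of $0$ in $B_\sa^{n+1}$ such that $\pi_Y(S(\delta))$ is invertible for a dense set of $\delta\in W$.
\end{lma}
\begin{proof}
Write $S:=S(0)$ and $c_k:=c_k(0)$.
Choose $\mu>0$ with $S+v_k^*v_k\geq\mu$ for each $k$, and choose $\eta>0$ with $(\eta-S)_+\in I$.
Since $\pi_{x_0}((\eta-S)_+)$ is compact, there is $\kappa\in(0,\eta/2)$ such that the spectrum of $\pi_{x_0}(S)$ does not meet $(0,2\kappa]$.
Set $C:=\kappa^{-1}\sum_l\|c_l\|\|v_l\|^2$, and fix $\theta>0$ with
\[
\theta<\kappa,\quad \theta<\mu/2,\andSep 4C\sqrt{\theta}<\mu.
\]

Let $\varphi$ be a continuous function that is supported in $(0,2\kappa)$ and equals $1$ on $[\theta,\kappa]$.
Then $\varphi(S)\in I$ and $\pi_{x_0}(\varphi(S))=0$.
Hence $x_0$ has a compact neighborhood $Y$ with $\|\pi_Y(\varphi(S))\|<1$.
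Then the spectrum of $\pi_Y(S)$ does not meet $[\theta,\kappa]$.
From now on we work in $B_Y:=\pi_Y(B)$ and omit $\pi_Y$ from the notation.

Let $e$ be the spectral projection of $S$ for $[0,\theta]$.
It belongs to $\pi_Y(I)$ and is nonzero at $x_0$.
Thus $eB_Ye$ is a unital continuous trace algebra, and after shrinking $Y$ we have $eB_Ye\cong C(Y,M_d)$ for some $d\geq 1$.
By \cite{BE91}, this algebra has real rank at most $\dim(Y)\leq n$.

Let $R$ be the inverse of $(1-e)S$ in $(1-e)B_Y(1-e)$, so that $\|R\|\leq\kappa^{-1}$.
Set
\[
U(\delta):=e+R\Big(p+\sum_l c_l\,c_l(\delta)\Big).
\]
Then $U(0)=1$.
For small $\delta$ we can therefore define
\[
F_k(\delta):=e\,(U(\delta)^{-1})^*\,c_k(\delta)\,U(\delta)^{-1}e\ \in(eB_Ye)_\sa .
\]
Suppose that $\xi\neq 0$ is a vector in a representation of $B_Y$ with $S(\delta)\xi=0$.
Then $U(\delta)\xi=e\xi$.
Hence $e\xi\neq 0$, and $F_k(\delta)e\xi=0$ for every $k$.
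Consequently, $S(\delta)$ is invertible in $B_Y$ whenever $\sum_kF_k(\delta)^2$ is invertible in $eB_Ye$.
Since $eB_Ye$ has real rank at most $n$, it suffices to show that $F=(F_0,\ldots,F_n)$ is open on a neighborhood of $0$.

We equip tuples with the maximum norm.
The derivative of $U$ at $0$ is given by $N(\delta):=R\sum_l c_lv_l^*\delta_lv_l$, and $\|N(\delta)\|\leq C\|\delta\|$.
The derivative of $F_k$ at $0$ is
\begin{equation}
\label{eq:derivative}
\delta\mapsto ev_k^*\delta_kv_ke-ec_kN(\delta)e-eN(\delta)^*c_ke.
\end{equation}
Since $ec_k^2e\leq eSe\leq\theta$, the last two terms together have norm at most $2C\sqrt{\theta}\|\delta\|$.

We have $ev_k^*v_ke\geq\tfrac{\mu}{2}e$.
Let $m_k$ be the inverse of this element in $eB_Ye$.
Given $\gamma\in(eB_Ye)_\sa^{n+1}$, let $\delta_k\in B_\sa$ be a lift of $v_km_k\gamma_km_kv_k^*$ of the same norm.
Then $ev_k^*\delta_kv_ke=\gamma_k$ and $\|\delta\|\leq\tfrac{2}{\mu}\|\gamma\|$.
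Thus the derivative of $F$ maps $\delta$ to a tuple within $4C\sqrt{\theta}\mu^{-1}\|\gamma\|$ of $\gamma$.
Since $4C\sqrt{\theta}\mu^{-1}<1$, successive approximation shows that the derivative is surjective.
Now apply \ref{pgr:Graves}.
\end{proof}

\begin{prp}
\label{prp:Extension}
Let $B$ be a unital \ca{}, and let $I\subseteq B$ be an ideal of type~$\mathrm{I}$ with $\topdim(I)\leq n$.
If $B/I$ has \prop{n}, then so does $B$.
\end{prp}
\begin{proof}
Let $p$, $v_k$ and $b_k$ satisfy the assumption in Definition~\ref{dfn:P}.
Let $\Omega\subseteq B_\sa^{n+1}$ be an open ball around $0$, so small that $S(\delta)+v_k^*v_k$ is invertible for all $\delta\in\Omega$ and all $k$.
We need to find $\delta\in\Omega$ with $S(\delta)$ invertible.

Call an ideal $J\subseteq B$ \emph{bad} if there is no $\delta\in\Omega$ for which $S(\delta)$ is invertible modulo $J$.
Assume that $\{0\}$ is bad.
An element that is invertible modulo the closed union of a chain of ideals is invertible modulo one of them.
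Hence there is a maximal bad ideal $J$.
Since $B/I$ has \prop{n}, the ideal $I$ is not bad, and so $I\nsubseteq J$.
The image of $\Omega$ in $(B/J)_\sa^{n+1}$ is the open ball of the same radius.
Passing to $B/J$, we may therefore assume that $I\neq\{0\}$ and that $\{0\}$ is the only bad ideal.

Let $I_0\subseteq I$ be a nonzero ideal with continuous trace, and let $X$ be its spectrum.
Then $\locdim(X)\leq n$.
Choose $\delta^0\in\Omega$ such that $S(\delta^0)$ is invertible modulo $I_0$, and choose $\eta>0$ such that $g:=(\eta-S(\delta^0))_+$ belongs to $I_0$.
The set
\[
Z:=\{x\in X:\|\pi_x(g)\|=\eta\}
\]
is compact, and it consists of the points $x$ at which $\pi_x(S(\delta^0))$ is not invertible.
Apply Lemma~\ref{lma:Local}, with $b_k+\delta^0_k$ in place of $b_k$, at each point of $Z$.
We obtain compact sets $Y_1,\ldots,Y_m$ whose interiors cover $Z$, and an open neighborhood $W\subseteq\Omega$ of $\delta^0$, such that each of the open sets
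\[
W_j:=\{\delta\in W:\pi_{Y_j}(S(\delta))\text{ is invertible}\}
\]
is dense in $W$.

Outside the interiors of the $Y_j$, the norm $\|\pi_x(g)\|$ is bounded by some $\eta'<\eta$, and hence $\pi_x(S(\delta^0))\geq\eta-\eta'$.
Choose $\delta\in\bigcap_jW_j$ (or $\delta=\delta^0$ if $Z$ is empty) sufficiently close to $\delta^0$.
Then $S(\delta)$ is invertible modulo $I_0$, and $\pi_x(S(\delta))$ is invertible for every $x\in X$.
Every irreducible representation of $B$ either vanishes on $I_0$ or is equivalent to some $\pi_x$.
Thus $S(\delta)$ is invertible, a contradiction.
\end{proof}

\begin{thm}
\label{thm:TypeI}
Let $A$ be a \ca{} of type~$\mathrm{I}$.
Then
\[
\dim(\Cu(A))=\topdim(A).
\]
\end{thm}
\begin{proof}
Assume that $\topdim(A)\leq n$.
Then $A\otimes\KK$ is a type~I ideal in $(A\otimes\KK)^+$ of topological dimension at most $n$, with quotient $\CC$.
Propositions~\ref{prp:Extension} and~\ref{prp:Criterion} give $\dim(\Cu(A))\leq n$.

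Conversely, choose a composition series $(I_\alpha)_\alpha$ of $A$ such that each $I_{\alpha+1}/I_\alpha$ has a full, commutative, hereditary subalgebra $C_0(X_\alpha)$.
By \cite[Theorem~4.9]{TV22}, we have $\dim(\Cu(C_0(X_\alpha)))=\locdim(X_\alpha)$.
Using \ref{pgr:Cu}(d) and \ref{pgr:dim}, we get $\locdim(X_\alpha)\leq\dim(\Cu(A))$.
The supremum of the left side over $\alpha$ is $\topdim(A)$.
\end{proof}

\begin{cor}
Let $I$ be a type~$\mathrm{I}$ ideal in a \ca{} $A$ such that $A/I$ has stable rank one.
Then
\[
\topdim(I)\leq\dim(\Cu(A))\leq\max\{\topdim(I),1\}.
\]
\end{cor}
\begin{proof}
The first inequality follows from Theorem~\ref{thm:TypeI} and \ref{pgr:dim}.
For the second, apply Propositions~\ref{prp:SR1P}, \ref{prp:Extension} and~\ref{prp:Criterion} to the ideal $I\otimes\KK$ in $(A\otimes\KK)^+$.
\end{proof}

\section{Simple \texorpdfstring{$C^*$}{C*}-algebras of stable rank one}

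Following \cite[Definition~6.3]{TV22}, an element $y$ of a simple $\Cu$-semigroup has \emph{thin boundary} if $y\ll y+t$ for all $t\neq 0$.
Thiel and Vilalta showed that, for soft semigroups, zero-dimensionality amounts to an abundance of such elements.
In this section we show that stable rank one always provides them, and we deduce Theorem~\ref{thmC}.

The first lemma is the Householder reduction to tridiagonal form.
Xue \cite{Xue10} used this reduction under stable rank assumptions in his work on approximate diagonalization.

\begin{lma}
\label{lma:Jacobi}
Let $D$ be a unital \ca{} of stable rank one, let $a\in M_m(D)$ be self-adjoint, and let $\varepsilon>0$.
Then there is a self-adjoint $b\in M_m(D)$ with $\|a-b\|<\varepsilon$ such that $(b-\lambda)^2+e_{11}$ is invertible for every $\lambda\in\mathbb{R}$.
\end{lma}
\begin{proof}
We claim that one can take $b=ub_0u^*$, where $u$ is a unitary with $ue_{11}=e_{11}$, and where $b_0$ is self-adjoint and tridiagonal with invertible entries next to the diagonal.
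This is trivial for $m=1$.
For $m\geq 2$, write
\[
a=\begin{pmatrix}\alpha&w^*\\ w&a'\end{pmatrix},\qquad w\in D^{m-1}.
\]
After a small self-adjoint perturbation of $a$, the first entry of $w$ is invertible, and hence so is $w^*w$.
By cancellation of projections, the isometry $w(w^*w)^{-1/2}$ is the first column of a unitary $u_1\in M_{m-1}(D)$.
The first column of $(1\oplus u_1)^*a(1\oplus u_1)$ has the entries $\alpha,(w^*w)^{1/2},0,\ldots,0$.
The claim follows by applying the induction hypothesis to $u_1^*a'u_1$.

Let $\xi=(\xi_1,\ldots,\xi_m)$ be a vector in a representation of $M_m(D)$ with $\xi_1=0$ and $b_0\xi=\lambda\xi$.
The successive rows of this equation give $\xi_2=0,\ldots,\xi_m=0$.
Thus $(b_0-\lambda)^2+e_{11}$ is invertible.
Conjugating by $u$ finishes the proof.
\end{proof}

\begin{lma}
\label{lma:Thin}
Let $A$ be a simple \ca{} of stable rank one, and let $x',x,t\in\Cu(A)$ satisfy $x'\ll x$ and $t\neq 0$.
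Then there is $y\in\Cu(A)$ with
\[
x'\ll y\ll x,\andSep y\ll y+t.
\]
\end{lma}
\begin{proof}
Write $t=[d]$, and set $D_0:=\overline{d(A\otimes\KK)d}$.
Choose $x'\ll x_1\ll x_2\ll x$.
By simplicity, $x_2\leq mt$ for some $m$.
Using \ref{pgr:Cu}(a) and functional calculus, we find a positive contraction $a\in M_m(D_0)$ with $x_1\leq[(a-\tfrac34)_+]$ and $[a]\leq x_2$.

Apply Lemma~\ref{lma:Jacobi} to $D_0^+$.
We obtain a self-adjoint $b\in M_m(D_0^+)$ and $\gamma\in(0,\tfrac18)$ such that
\[
\|a-b\|<\tfrac18,\andSep (b-\tfrac12)^2+e_{11}\geq 2\gamma^2.
\]
The scalar part of $b$ has norm less than $\tfrac18$.
Hence every continuous function of $b$ that vanishes on $(-\infty,\tfrac18]$ lies in $M_m(D_0)$.
Set $y:=[(b-\tfrac12)_+]$.
Since $a-\tfrac34\leq b-\tfrac12\leq a$, it follows from \ref{pgr:Cu}(b) that $x_1\leq y\leq x_2$.

Let $\varphi\geq 0$ be a continuous function that is nonzero exactly on $(\tfrac12-\gamma,\tfrac12+\gamma)$.
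Then $\varphi(b)(b-\tfrac12)^2\varphi(b)\leq\gamma^2\varphi(b)^2$, and therefore $\gamma^2\varphi(b)^2\leq\varphi(b)e_{11}\varphi(b)$.
The right side is Cuntz equivalent to $e_{11}\varphi(b)^2e_{11}\in D_0$.
Thus $[\varphi(b)]\leq t$, and
\[
y\ll[(b-\tfrac12+\gamma)_+]\leq y+[\varphi(b)]\leq y+t.\qedhere
\]
\end{proof}

\begin{pgr}
\label{pgr:soft}
Let $A$ be a separable, simple, nonelementary \ca{} of stable rank one, and set $S:=\Cu(A)$.
Then $S$ is countably based and simple, and it is weakly cancellative by \cite[Theorem~4.3]{RW10}.
An element $x\in S$ is \emph{soft} if $x=0$, or if for every $x'\ll x$ there is $s\neq 0$ with $x'+s\ll x$.
We use the following facts from \cite[Section~5.3]{APT18} and \cite[Paragraph~6.1, Lemma~6.7]{TV22}.
\begin{enumerate}[(a)]
\item
Every nonzero element is either compact or soft, but not both.
The sum of a nonzero soft element and any element is soft.
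\item
Given nonzero $s,t\in S$ and $k\geq 1$, there is a nonzero soft $w$ with $kw\ll s,t$.
\item
The soft elements form a sub-$\Cu$-semigroup $S_\soft$.
It is countably based, simple, soft, nonelementary and weakly cancellative, and it satisfies (O5) and (O6).
\end{enumerate}

Recall that a $\Cu$-semigroup is \emph{almost divisible} if for all $x'\ll x$ and $n\geq 1$ there is $z$ with $nz\leq x$ and $x'\leq(n+1)z$.
\end{pgr}

\begin{prp}
\label{prp:SoftZero}
Let $A$ be a separable, simple, nonelementary \ca{} of stable rank one.
Then $\Cu(A)_\soft$ is zero-dimensional and almost divisible.
\end{prp}
\begin{proof}
We first show that the conclusion of Lemma~\ref{lma:Thin} holds within $\Cu(A)_\soft$.
Let $x',x,t$ be soft, with $x'\ll x$ and $t\neq 0$, and let $y$ be as in the lemma.
Suppose that $y$ is not soft.
Then $y$ is compact and $x\neq 0$.
Using softness of $x$ and \ref{pgr:soft}(b), choose a nonzero soft $t'\ll t$ with $y+t'\ll x$.
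Then $y+t'$ is soft, and $y+t'\ll y+t\leq(y+t')+t$.
So we may replace $y$ by $y+t'$.

For a $\Cu$-semigroup with the properties in \ref{pgr:soft}(c), this conclusion implies that the elements with thin boundary are sup-dense \cite[Lemma~7.6]{TV22}.
That in turn implies zero-dimensionality \cite[Proposition~7.3]{TV22}, which implies almost divisibility \cite[Proposition~7.13]{TV22}.
\end{proof}

\begin{thm}
\label{thm:Divisible}
Let $A$ be a simple, nonelementary \ca{} of stable rank one.
Then $\Cu(A)$ is almost divisible.
\end{thm}
\begin{proof}
The algebra $A$ is the directed union of separable, simple, nonelementary subalgebras of stable rank one; see \cite[Section~II.8.5]{Bla06}.
The functor $\Cu$ preserves inductive limits, and almost divisibility passes to inductive limits.
We may therefore assume that $A$ is separable.

Let $x'\ll x$ with $x\neq 0$, and let $n\geq 1$.
Using \ref{pgr:soft}(b), choose nonzero soft elements $w,w_0,t,t'$ with
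\[
(n+1)w\leq x,\quad w_0\ll w,\quad (n+1)t\leq w_0,\andSep t'\ll t.
\]
By Lemma~\ref{lma:Thin}, there is $u$ with $w_0\ll u\ll w$ and $u\ll u+t$.
Choose $u'$ with $w_0\leq u'\ll u\leq u'+t$.
Applying \ref{pgr:Cu}(c) to $nu'+t'\ll nu+t\leq x$, we obtain $c$ with
\[
nu'+t'+c\leq x\leq nu+t+c.
\]
The element $s:=t'+c$ is soft.
Choose a soft $s'\ll s$ with $x'\leq nu+t+s'$.
By Proposition~\ref{prp:SoftZero}, there is $y$ with $ny\leq s$ and $s'\leq(n+1)y$.
Set $z:=u'+y$.
Then $nz\leq nu'+s\leq x$, and
\[
x'\leq nu'+(n+1)t+(n+1)y\leq(n+1)z.\qedhere
\]
\end{proof}

\begin{thm}
\label{thm:Simple}
Let $A$ be a simple \ca{} of stable rank one.
If $A$ has real rank zero or is stably projectionless, then $\dim(\Cu(A))=0$.
Otherwise, $\dim(\Cu(A))=1$.
\end{thm}
\begin{proof}
The case of real rank zero is \cite[Theorem~5.7]{TV22}.
Assume that $A$ is stably projectionless.
By \ref{pgr:dim}, we may pass to separable subalgebras as in the previous proof.
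Then $\Cu(A)$ is soft by \cite[Proposition~6.2]{TV22}, and Proposition~\ref{prp:SoftZero} gives $\dim(\Cu(A))=0$.

In the remaining case, choose a nonzero projection $q\in A\otimes\KK$.
The corner $q(A\otimes\KK)q$ is unital, has stable rank one, and has the same Cuntz semigroup as $A$.
It does not have real rank zero, since that property is Morita invariant \cite{BP91}.
Hence $\dim(\Cu(A))=1$ by Theorem~\ref{thm:SR1}.
\end{proof}

\section{A simple \texorpdfstring{$C^*$}{C*}-algebra with infinite-dimensional Cuntz semigroup}

In this section we prove Theorem~\ref{thmD}.
The inductive system, and the use of Euler classes to force off-diagonal matrix entries to vanish, are due to Villadsen \cite{Vil99}.
The new point is that small corners of the limit are so strongly twisted that the elements witnessing a colored cover become block diagonal on a large set.

\begin{pgr}
\label{pgr:Villadsen}
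We define connected, closed manifolds $X_i$ and complex vector bundles $E_i$ of rank $d_i$ over $X_i$.
We let $A_i$ be the \ca{} of endomorphisms of $E_i$.
Bundles are pulled back along coordinate projections without change of notation, and each $X_i$ carries a fixed metric.

Let $X_0$ be a point, $d_0:=1$ and $G_0:=X_0$.
For $i\geq 1$, once $X_i$ is defined, choose a finite set $G_i\subseteq X_i$ with at least $i$ points whose projection to $X_j$ is $\tfrac1i$-dense for each $j\leq i$.
Set $k_i:=|G_i|$ and $m_i:=k_id_i$.
Let $\gamma_i$ be the tautological line bundle over $\CC P^{m_i}$, and define
\[
X_{i+1}:=X_i\times\CC P^{m_i},\andSep E_{i+1}:=E_i\oplus\bigoplus_{x\in G_i}(E_i)_x\otimes\gamma_i.
\]
Thus $d_{i+1}=(1+k_i)d_i=d_i+m_i$.
Define $\varphi_i\colon A_i\to A_{i+1}$ by $\varphi_i(f):=f\oplus\bigoplus_{x\in G_i}f(x)\otimes 1$, and set $A:=\varinjlim A_i$.

The image of a nonzero element of $A_j$ vanishes nowhere at all sufficiently late stages, so $A$ is simple.
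The summands given by point evaluations have constant normalized trace.
Hence the restrictions to $A_i$ of any two tracial states on $A$ are at distance at most $2/(1+k_i)$, and so $A$ has a unique tracial state.
Since $\dim(X_i)=2(d_i-1)$, Nistor's formula \cite{Nis87} gives
\[
\sr(A_i)=\lceil(d_i-1)/d_i\rceil+1\leq 2.
\]
Therefore $\sr(A)\leq 2$ by \cite[Theorem~5.1]{Rie83}.

We identify $A_i\otimes\KK$ with $C(X_i)\otimes\KK$.
The map induced by $\varphi_i$ sends the class of a bundle $H$ of rank $\rho$ to that of $H\oplus\gamma_i^{\oplus k_i\rho}$.
Consequently, at stage $N>i$, the class of a line bundle $H$ over $X_i$ becomes the class of $H\oplus F$, where
\begin{equation}
\label{eq:F}
F:=\bigoplus_{h=i}^{N-1}\gamma_h^{\oplus\rho_h},\qquad \rho_h:=m_h/d_i.
\end{equation}
\end{pgr}

\begin{thm}
\label{thm:Infinite}
The algebra $A$ from \ref{pgr:Villadsen} is a separable, unital, simple AH-algebra with a unique tracial state.
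It satisfies $\dim(\Cu(A))=\infty$ and $\sr(A)=2$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:SR1}, the last equality follows from the one before it.
Assume that $\dim(\Cu(A))\leq n$ for some $n\in\NN$.
Choose $l$ with $m_l\geq n+1$, and set $r:=m_l+1$ and $M:=r(n+1)$.
Then choose $i>l$ with $d_i\geq 3M$.

Over $X_i$, consider the line bundle $L:=\gamma_l$ and the trivial line bundle $\theta$.
Let $x$ and $y$ be their classes in $\Cu(A)$.
These are compact, and $x\leq ry$ since $L\subseteq\theta^{\oplus r}$.
We obtain $z_{j,k}$, for $j=1,\ldots,r$ and $k=0,\ldots,n$, with
\[
z_{j,k}\ll y,\quad x\ll\sum_{j,k}z_{j,k},\andSep \sum_jz_{j,k}\ll x\ \text{ for each }k.
\]

\textbf{Step~1:} \emph{We realize these relations by bundle maps.}
By the description of inductive limits in \cite[Lemma~3.8]{TV22}, the same relations have a solution in $\Cu(A_N)$ for some $N>i$.
Let $F$ be as in \eqref{eq:F}.
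Let $P,Q\in C(X_N)\otimes\KK$ be projections corresponding to $L\oplus F$ and $\theta\oplus F$, which represent $x$ and $y$ at stage $N$.

Using that $[P]$ is compact, and applying \ref{pgr:Cu}(a), we find positive elements $a_{j,k}$ in the corner of $P$, pairwise orthogonal for fixed $k$, with $a_{j,k}\precsim Q$ and $P\precsim\bigoplus_{j,k}a_{j,k}$.
The last relation persists if each $a_{j,k}$ is replaced by $(a_{j,k}-\varepsilon)_+$ for small $\varepsilon>0$.
Two more applications of \ref{pgr:Cu}(a) give bundle maps
\[
v_{j,k}\colon\theta\oplus F\to L\oplus F,\andSep u_{j,k}\colon L\oplus F\to L\oplus F
\]
with $v_{j,k}v_{j,k}^*=(a_{j,k}-\varepsilon)_+$, such that
\begin{equation}
\label{eq:maps}
v_{j,k}^*v_{j',k}=0\ \text{ for }j\neq j',\andSep \sum_{j,k}u_{j,k}^*v_{j,k}v_{j,k}^*u_{j,k}=1.
\end{equation}

\textbf{Step~2:} \emph{We construct a nowhere vanishing section of}
\[
V:=\Hom(L,F)^{\oplus 2M}\oplus F^{\oplus M}\oplus L^{\oplus(n+1)}.
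\]
In the first summand, take the components $L\to F$ of the maps $u_{j,k}$ and $v_{j,k}^*$.
In the second, take the components $\theta\to F$ of the maps $v_{j,k}$.
Let $s_{j,k}$ be the component $\theta\to L$ of $v_{j,k}$, and take $\sum_js_{j,k}$, for $k=0,\ldots,n$, in the third summand.

Consider a point of $X_N$ at which the first two groups of sections vanish.
At this point,
\[
u_{j,k}(L)\subseteq L,\quad v_{j,k}^*(L)\subseteq\theta,\andSep v_{j,k}(\theta)\subseteq L.
\]
Let $\xi\in L$ be a unit vector.
By \eqref{eq:maps}, we have $v_{j,k}^*u_{j,k}\xi\neq 0$ for some $j$ and $k$.
The first two inclusions then show that $s_{j,k}\neq 0$.
By the third inclusion and \eqref{eq:maps}, the vectors $s_{1,k},\ldots,s_{r,k}$ in the line $L$ are pairwise orthogonal.
So exactly one of them is nonzero, and their sum is nonzero.

\textbf{Step~3:} \emph{We compute the Euler class of $V$.}
The integral cohomology ring of $X_N$ is generated by the classes $t_h:=c_1(\gamma_h)$, for $h<N$, subject only to the relations $t_h^{m_h+1}=0$.
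We have
\[
e(V)=t_l^{\,n+1}\prod_{h=i}^{N-1}(t_h-t_l)^{2M\rho_h}\,t_h^{M\rho_h}.
\]
The monomial $t_l^{n+1}\prod_ht_h^{3M\rho_h}$ occurs with coefficient one.
It is nonzero, because $n+1\leq m_l$ and $3M\rho_h=3Mm_h/d_i\leq m_h$.
Hence $e(V)\neq 0$, which contradicts Step~2.
\end{proof}

Thus the values $0$, $1$ and $\infty$ all occur for simple, unital, separable, nuclear \ca{s}.
They are attained by a UHF-algebra, by $\mathcal{Z}$, and by the algebra above.
The following part of the problem from \cite{TV22} remains open.

\begin{qst}
\label{qst:Gap}
Is there a simple \ca{} $A$ with $2\leq\dim(\Cu(A))<\infty$?
\end{qst}

Such an algebra cannot have stable rank one, by Theorem~\ref{thm:SR1}.
By \cite[Proposition~3.20]{TV22}, its Cuntz semigroup cannot be both almost unperforated and almost divisible.

\end{document}
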